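# General Unequal Error Protection for Variable Length Block Codes with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general unequal error protection problem, in which every pair of a transmitted and a decoded message has its own cost, is considered for variable length block codes with feedback. The channel is discrete and memoryless, with positive transition probabilities and positive capacity. For arbitrary costs, the problem is reduced to the design of a noiseless prefix code. The reduction is exact on a class of channels and loses at most an explicit constant factor in time on the others. For costs that obey the triangle inequality, the achievable expected decoding times are characterized on every channel, through the perimeter of a planar convex set. This solves the *message-wise* problem with several classes and its hybrids with the *bit-wise* problem. Without the triangle inequality, the problem is shown to contain the recognition of almost entropic matroids. It is therefore undecidable on every such channel.

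## I. Introduction

A conventional code is judged by one error probability, so all wrong decisions count equally. Unequal error protection (UEP) drops this convention. In *message-wise* UEP, introduced by Csiszár [3], some messages are protected more than others. In *bit-wise* UEP the message consists of sub-messages, and some of these are protected more than others.

Many demands are of neither kind. Consider a packet with a header and a payload. If the header is corrupted, the packet is likely to be discarded and requested again. If the header is intact and the payload is corrupted, false data is delivered. The error that affects fewer bits is then the more harmful one. Borade, Nakiboğlu and Zheng [2] accordingly described general UEP as an arbitrary combination of demands against specific kinds of errors.

For variable length block codes with feedback, Burnashev [4] solved the conventional problem, and [2] solved several UEP problems at capacity. Nakiboğlu, Gorantla, Zheng and Coleman [1] solved, at all rates, the bit-wise problem with a fixed number of sub-messages and the problem of one special message. They presented these as steps toward more complicated UEP problems, and left open the message-wise problem with several classes as well as hybrid problems. Later work has treated message classes without feedback [8], a single distortion threshold with feedback [9], and lower order terms of the conventional problem [10]. To our knowledge, the general problem has remained open.

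We consider the general problem and obtain three results.

- For **arbitrary demands**, we prove a separation theorem. Every feedback code yields a noiseless prefix code in which dangerous pairs of messages part early, and every such prefix code yields a feedback code. The two directions match on a class of channels and differ by at most a constant factor on the rest.
- For **demands that obey the triangle inequality**, we determine the achievable performance on every channel. This class contains bit-wise, missed detection and false alarm demands, all their combinations, and all moments of all metrics on the message set.
- For **demands that depend on which sub-messages are wrong**, we attach a list of exponents to every matroid. The list is achievable at capacity if and only if the matroid is almost entropic. Thus general UEP is undecidable, even on a fixed binary symmetric channel.

Section II gives the model, and Section III states the problem and the results. Section IV describes the codes and Section V the outer bounds. Section VI discusses what remains open. The lemmas are proved in the Appendix.

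## II. Preliminaries

Logarithms are natural. The length $|c|$ of a binary string is measured in nats, and $c\wedge c'$ is the longest common prefix of $c$ and $c'$. Everything depends on a scale parameter $n\to\infty$, and asymptotic estimates are uniform over messages. A random variable is $o_P(n)$ if its ratio to $n$ tends to zero in probability.

In the proofs we fix a small $\epsilon>0$ and put
$$b=\lceil\epsilon n\rceil .$$
Constants in $O(b)$ do not depend on $\epsilon$. A statement proved with slack $O(b)$ for every $\epsilon$ holds with slack $o(n)$, by letting $\epsilon$ tend to zero slowly.

### A. Channel Model

The channel $W$ has finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. As in [1], all $W_x(y)$ are positive. An input distribution $\mu$ has output distribution $\bar\mu$ and mutual information $I(\mu)$. All capacity achieving inputs share one output distribution $\bar\mu^*$, and $D(W_x\|\bar\mu^*)\le C$ for all $x$. Put
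$$D=\max_{x,x'}D(W_x\|W_{x'}).$$
For $R\le C$, the function $J$ of [1], [2], [6] is
$$J(R)=\max\big\{\alpha D(\bar\mu_1\|W_{x_1})+(1-\alpha)D(\bar\mu_2\|W_{x_2})\big\},\tag{1}$$
where the maximum is over $\alpha\in[0,1]$, $x_1,x_2$ and $\mu_1,\mu_2$ with $\alpha I(\mu_1)+(1-\alpha)I(\mu_2)\ge R$. It is concave, nonincreasing and equal to $D$ for $R\le0$ [1, Lemma 1]. By compactness it is also continuous at $C$, where $J(C)=\max_xD(\bar\mu^*\|W_x)>0$.

We need two more constants:
$$D_0=C+J(C),\qquad F=\max_{\mu:I(\mu)=C}\sum_x\mu(x)\max_{x'}D(W_x\|W_{x'}).\tag{2}$$
The identity $\sum_x\mu(x)D(W_x\|W_{x'})=I(\mu)+D(\bar\mu\|W_{x'})$ gives $J(C)<D_0\le F\le D$. On a $k$-ary symmetric channel, $F=D$ and $D_0=(1-1/k)D$.

The convex set $\mathcal K=\{(R,E):R\le C,\ E\le J(R)\}$ defines a norm on the plane,
$$N(a,s)=\inf\{\tau>0:(|a|,|s|)\in\tau\mathcal K\}.\tag{3}$$
In particular $N(a,0)=|a|/C$ and $N(0,s)=|s|/D$.

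For a compact set $\mathcal P$ in the nonnegative quadrant, let $\Phi(\mathcal P)$ be one quarter of the $N$-perimeter of the convex hull of $\{(\pm a,\pm s):(a,s)\in\mathcal P\}$. Equivalently, it is the $N$-length of the north-east boundary of this hull.

In a normed plane, the perimeter of convex sets is monotone under inclusion and additive under Minkowski sums. Also, the perimeter of the hull of a closed polygon is at most the length of the polygon. Suppose, then, that a polygonal path in the quadrant joins the two axes, and that each point of $\mathcal P$ is coordinatewise at most $(x,y)$ plus some vertex of the path, where $x,y\ge0$. Then
$$\Phi(\mathcal P)\le(N\text{-length of the path})+x/C+y/D.\tag{4}$$

### B. Variable Length Block Codes

A code has a finite message set $\mathcal M$. Its input at time $i$ is a function of the message and of $Y^{i-1}$. At an almost surely finite stopping time $T$ of the outputs, the receiver makes a decision $\hat M\in\mathcal M$. We write $P_m$ and $\mathbf E_m$ when $m$ is sent. After time $T$, all messages are understood to send one fixed letter.

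### C. Almost Entropic Matroids

For finite random variables $V_1,\dots,V_\ell$, consider the vector $(H(V_A))_{A\subseteq[\ell]}$. The closure $\overline{\Gamma^*_\ell}$ of the set of these vectors is a convex cone [12].

For a matroid on $[\ell]$, we write $\operatorname{rk}$ for the rank function and $\operatorname{cl}$ for the closure. The matroid is *almost entropic* if $\operatorname{rk}\in\overline{\Gamma^*_\ell}$. Matroids representable over a finite field are almost entropic. The Vámos matroid is not, because it violates the Zhang–Yeung inequality [13]. Yashfe [11] proved that no algorithm decides whether a given finite matroid is almost entropic.

## III. Problem Statement and Main Results

### A. Problem Statement

**Definition 1.** A *UEP problem* is a sequence, indexed by $n$, of triples $(\mathcal M,w,t)$. The *demand* $w(m',m)\ge0$ is the logarithm of the cost of deciding $m$ when $m'$ is sent, with $w(m,m)=0$. The number $t(m)\ge0$ is the time allowed to $m$. We assume that $\ln|\mathcal M|$, $w$ and $t$ are $O(n)$. The problem is *achievable* if there are codes such that, for all $m$,
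$$P_m(\hat M\ne m)=o(1),\qquad \mathbf E_m[T]\le t(m)+o(n),\qquad \mathbf E_m\big[e^{w(m,\hat M)}\big]\le e^{o(n)}.\tag{5}$$

Suppose that each message $m'$ is subject to $e^{o(n)}$ requirements of the form $P_{m'}(\hat M\in\mathcal D)\le e^{-nE+o(n)}$, with arbitrary sets $\mathcal D\not\ni m'$. Let $w(m',m)$ be the largest $nE$ among those with $m\in\mathcal D$, and zero if there is none. The requirements are then equivalent to the last condition in (5). Thus Definition 1 covers arbitrary classes of error events.

### B. Main Results

**Definition 2.** A UEP problem is *$\theta$-separable* if there are binary prefix codes $c$ on $\mathcal M$ such that, for all $m'$,
$$|c(m')|\le Ct(m')+o(n),\qquad
\sum_{m\ne m'}\exp\Big\{w(m',m)-\theta\Big(t(m)-\frac{|c(m)\wedge c(m')|}{C}\Big)\Big\}\le e^{o(n)}.\tag{6}$$

The quantity multiplying $\theta$ is the time left to $m$ after its string, sent at capacity, has parted from that of $m'$.

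**Theorem 1.** *Every achievable UEP problem is $D$-separable. Every $D_0$-separable UEP problem is achievable. In particular, if $D_0=D$, a UEP problem is achievable if and only if it is $D$-separable.*

When $D_0=D$, the channel enters every UEP problem only through $C$ and $D$. In general, a $D$-separable problem becomes $D_0$-separable when $t$ is multiplied by $D/D_0$. So (6) determines the achievable times within this factor, which is $k/(k-1)$ on a $k$-ary symmetric channel.

A lossy packet link on which the transmitter may stay silent gives an example with $D_0=D$. Let $\mathcal X=\mathcal Y=\{0,\dots,k\}$. A nonzero input gives output $0$ with probability $1/2$. Otherwise it passes through a positive $k$-ary symmetric channel of capacity at least two bits. Input $0$ gives output $0$ with probability $1-\beta$, and a uniform nonzero output otherwise. For $\beta\le1/2$, the uniform distribution on nonzero inputs achieves capacity. As $\beta\to0$, the only unbounded divergence between rows is $D(W_x\|W_0)$, which is the same for all $x\ne0$. Hence $D_0=D$ for small $\beta$.

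The next result is exact on every channel. Call $w$ *triangular* if, for all messages,
$$w(m_1,m_3)\le\max\{w(m_1,m_2),w(m_2,m_3)\}+o(n).\tag{7}$$
This is the triangle inequality for the cost $e^w$, up to a subexponential factor. It holds if $e^w=\max\{1,d^p\}$ for a fixed $p>0$ and a distance $d$, which need not be symmetric. It holds for bit-wise demands. It also holds when the cost of an error depends only on the message sent (missed detection) or only on the decision (false alarm). Pointwise maxima preserve (7), so it holds for all hybrids of these.

Define
$$w^*(m)=\max_{m'}w(m',m),\qquad B(m,s)=\{m\}\cup\{m':w(m,m')<s,\ w(m',m)<s\}.$$
For a distribution $\pi$ with $\pi(m)>0$, the *profile* of $m$ is
$$\mathcal P_\pi(m)=\Big\{(a,s):0\le s\le w^*(m),\ 0\le a\le\ln\frac1{\pi(B(m,s))}\Big\}.\tag{8}$$
Write $\Phi_\pi(m)=\Phi(\mathcal P_\pi(m))$.

**Theorem 2.** *A UEP problem with triangular $w$ is achievable if and only if there are positive probability distributions $\pi$ on $\mathcal M$ such that*
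$$\Phi_\pi(m)\le t(m)+o(n)\qquad\text{for all }m.\tag{9}$$

The profile does not depend on the channel, which only supplies the norm. The role of $\pi$ resembles that of a majorizing measure [18].

If every error has demand $nE$, the profile is a rectangle and $\Phi_\pi(m)=\frac1C\ln\frac1{\pi(m)}+\frac{nE}D$. For uniform $\pi$ this is Burnashev's formula. For bit-wise demands the profile is a staircase, and (9) takes the form of [1, Theorem 2].

For the message-wise problem, take a fixed number of classes $\mathcal M_j$ with $|\mathcal M_j|=1+\lfloor e^{nR_j}\rfloor$, $R_j\ge0$, and allow time $n\tau_j$ to class $j$. Class $j$ has a missed detection exponent $E_j$ and a false alarm exponent $G_j$. That is, $w(m',m)=n\max\{E_i,G_j\}$ for distinct $m'\in\mathcal M_i$ and $m\in\mathcal M_j$.

**Corollary 1.** *Put $L_j=\max\{E_j,G_j\}$ and $\bar E=\max_iE_i$. The message-wise problem is achievable if and only if*
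$$L_j/D+N\big(R_j,(\bar E-L_j)^+\big)\le\tau_j\qquad\text{for every }j.\tag{10}$$

Finally, consider the *pattern-wise problem at capacity*. The message consists of $\ell$ sub-messages of rate $C/\ell$, so that $\mathcal M=\mathbb Z_q^\ell$ with $q=\lceil e^{nC/\ell}\rceil$, and $t\equiv n$. Let $A(m',m)=\{i:m'_i=m_i\}$. An exponent $E(A)$ is prescribed for every $A\subsetneq[\ell]$, and $w(m',m)=nE(A(m',m))$ for $m\ne m'$. Thus $E(A)$ is the exponent of the event that exactly the sub-messages in $A$ are correct.

**Theorem 3.** *For a matroid of rank $r$ on $[\ell]$, let*
$$E(A)=\begin{cases}\dfrac{F\operatorname{rk}A}{\ell}&\text{if }A=\operatorname{cl}A,\\[2mm] \dfrac{F\operatorname{rk}A+J(C)(r-\operatorname{rk}A)}{\ell}&\text{otherwise.}\end{cases}\tag{11}$$
*These exponents are achievable at capacity if and only if the matroid is almost entropic. The same holds if the conditions in (5) are only required on average over a uniform message.*

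Together with [11], this gives the following.

**Corollary 2.** *Fix the channel. No algorithm decides, given $\ell$ and nonnegative rationals $\alpha_A,\beta_A$, whether the exponents $E(A)=\alpha_AF+\beta_AJ(C)$ are achievable at capacity.*

The free matroid gives $E(A)=F|A|/\ell$. On the binary symmetric channel, one capacity achieving code therefore gives every error pattern the Burnashev exponent that its wrong part would have if sent alone. The Vámos matroid gives a problem with eight sub-messages that is ruled out by a non-Shannon inequality.

## IV. Achievability

We first give codes for a single stage and a way of joining stages. The three schemes then differ in how messages are labeled, and in what the transmitter does after a wrong tentative decision.

### A. Codes for a Single Stage

A *stage code* is a fixed length code without feedback whose decoder may erase. Its ordinary codewords carry *symbols*. Following Kudryashov [6], it also has an alarm word $\mathsf a$, which is meant to cause an erasure.

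**Lemma 1.** *For $0\le a,s\le O(n)$, there is a stage code of length $N(a,s)+o(n)$ with at least $e^a$ symbols. Each symbol is decoded correctly with probability $1-o(1)$, and $P(\text{no erasure}\mid\mathsf a)\le e^{-s}$.*

This restates [1, Lemma 2]. We also need words aimed against one particular symbol.

**Lemma 2.** *There is a stage code of length $b$ whose symbols are all binary strings of some length $\lambda=bC-o(n)$, each decoded correctly with probability $1-o(1)$. It has an alarm word $\mathsf a$, and a word $\mathsf a_z$ for each symbol $z$, such that*
$$P(\text{no erasure}\mid\mathsf a)\le e^{-bJ(C)+o(n)},\quad P(z\mid\mathsf a)\le e^{-bD_0+o(n)},\quad P(z\mid\mathsf a_z)\le e^{-bF+o(n)}.\tag{12}$$

### B. Tree Schemes

In a *tree scheme*, each message is labeled by a bounded number of symbols, and no label is a prefix of another. An *attempt* sends one symbol per stage. The stage code may depend on the symbols decoded so far.

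The receiver ends the attempt with an erasure if a stage is erased, or if the decoded sequence is not a prefix of a label. It decides $m$ when the decoded sequence is the label of $m$. The transmitter sends its own symbols until one is decoded incorrectly. For the rest of the attempt it is *off track*.

As in [5], attempts are repeated until a decision is made. An attempt lasts $O(n)$ channel uses and succeeds with probability $1-o(1)$. So the error probability is $o(1)$, and the expected time is the length of a successful attempt plus $o(n)$. Repetition multiplies the probability of each decision by $1+o(1)$. It therefore suffices to bound the expected cost of one attempt.

### C. Achievability for Arbitrary Demands

Suppose (6) holds with $\theta=D_0$. Let
$$K(m)=\lceil t(m)/b\rceil+1.\tag{13}$$
Pad $c(m)$ with zeros to $K(m)$ symbols of the code in Lemma 2. A successful attempt takes at most $t(m)+2b$ uses. An off track transmitter always sends $\mathsf a$.

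The labels of $m$ and $m'$ first differ at a stage $k\le|c(m)\wedge c(m')|/\lambda+1$. For $m$ to be decided when $m'$ is sent, each of the remaining $K(m)-k$ stages must turn $\mathsf a$ into a prescribed symbol. By (12), this has probability at most
$$\exp\big\{-D_0\big(t(m)-|c(m)\wedge c(m')|/C\big)+o(n)\big\}.$$
By (6), the expected cost is $e^{o(n)}$. This proves the second statement of Theorem 1.

### D. Achievability for Triangular Demands

**Lemma 3.** *Let $w$ be triangular and let $\Phi_\pi=O(n)$. Each message $m$ can be given a header of $O(\ln n)$ bits and binary strings $z_\kappa,\dots,z_0$, where $\kappa=\lfloor w^*(m)/b\rfloor$, with these properties.*

1. *The header determines $\kappa$ and the lengths of the strings.*
2. *$N(|z_\kappa|,0)+\sum_{k<\kappa}N(|z_k|,b)\le\Phi_\pi(m)+o(n)$.*
3. *If $m$ and $m'$ share the header and $z_\kappa,\dots,z_k$, then $w(m',m)\le kb+o(n)$. If this holds with $k=0$, then $m=m'$.*

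Send the header and $z_\kappa$ using Lemma 1 with $s=0$. Then send $z_{\kappa-1},\dots,z_0$ using Lemma 1 with $s=b$; call these stages *protected*. An off track transmitter sends the alarm word of the current stage. Under (9), a successful attempt takes at most $t(m)+o(n)$ uses.

Suppose that $m'$ is sent, $m\ne m'$ is decided, and exactly $k$ protected stages follow the first wrong symbol. Let $\kappa$ be the value belonging to $m$. If $k=\kappa$, then $w(m',m)\le w^*(m)<(k+1)b$. If $k<\kappa$, property 3 gives $w(m',m)\le(k+1)b+o(n)$.

This event requires $k$ alarms to escape erasure, so its probability is at most $e^{-kb}$. Summing over the bounded number of values of $k$ gives an expected cost of at most $e^{b+o(n)}$. Thus (9) is sufficient.

### E. Pattern-wise Achievability

Put $\nu=n/\ell$. The labels below begin with an index code for the matroid. Index coding problems were attached to matroids in [14], [15].

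**Lemma 4.** *If the matroid is almost entropic, there is an injective map $c$ from $\mathbb Z_q^\ell$ to binary strings of a common length $Cn+o(n)$ with the following property. For $m\ne m'$ and $A=A(m',m)$,*
$$|c(m)\wedge c(m')|\le\begin{cases}C\nu(\ell-\operatorname{rk}A)+o(n)&\text{always},\\ C\nu(\ell-r)+o(n)&\text{if }A\ne\operatorname{cl}A.\end{cases}$$

Let $k_A=\lceil\nu(\ell-\operatorname{rk}A)/b\rceil+1$, and pad the strings to $K=k_\emptyset$ symbols of the code in Lemma 2. A successful attempt takes $n+O(b)$ uses. Distinct messages that agree on $A$ differ within their first $k_A$ symbols. If their agreement set is not closed, they differ within their first $k_{[\ell]}$ symbols.

Let $m'$ be sent. After $k$ stages, call $m\ne m'$ a *threat* if its first $k$ symbols are the decoded ones and $k\ge k_{A(m',m)}$. Two threats with the same agreement set $A$ agree on $A$ and share $k_A$ symbols, so they coincide. Hence at most $2^\ell$ threats arise in an attempt.

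If there is no threat, an off track transmitter sends $\mathsf a$. Otherwise it picks a threat and sends $\mathsf a_z$, where $z$ is the next symbol of that threat. Call such a stage *lost* if a symbol other than $z$ is decoded. Every lost stage removes a threat for good, so at most $2^\ell$ stages are lost.

Suppose that the decision $m\ne m'$ has agreement set $A$.

- In each stage after $k_A$, the transmitter is off track and $m$ is a threat. Given the past, such a stage is neither erased nor lost with probability at most $e^{-bF+o(n)}$.
- If $A$ is not closed, the transmitter is also off track in stages $k_{[\ell]}+1,\dots,k_A$. Since $F\ge J(C)$, such a stage is neither erased nor lost with conditional probability at most $e^{-bJ(C)+o(n)}$.

Here $b(K-k_A)=\nu\operatorname{rk}A+O(b)$ and $b(k_A-k_{[\ell]})=\nu(r-\operatorname{rk}A)+O(b)$. Multiply these bounds, and sum over the at most $2^K$ possible sets of lost stages. The pattern $A$ has probability at most $e^{-nE(A)+O(b)}$. This proves sufficiency in Theorem 3.

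## V. Converse

The converses of [1], [2], [7] bound expected entropies and divergences between stopping times. They rely on the set of dangerous messages being known to the receiver at such a time. In general UEP this set depends on the unknown message. We use two other devices: extracting a prefix code, and comparing the true message with a sample from the posterior. Posterior sampling is familiar as a decoding rule in achievability proofs [22].

### A. Converse for Arbitrary Demands

**Lemma 5.** *Every achievable UEP problem is $D$-separable.*

The proof chooses one output sequence for each message, in such a way that the chosen sequences form a tree growing at rate $C$. Their addresses in the tree are the prefix code. Lemma 5 and Section IV-C prove Theorem 1.

### B. Rivals and Replicas

Let the message $M$ have a distribution $\sigma$, and let $U$ be a function of $M$. A *rival at time $u$* is a random message $M'$ that is conditionally independent of $(M,Y^\infty)$ given $(U,Y^u)$. It is then a rival at all later times as well. It is a *replica at time $u$* if its conditional distribution is the posterior of $M$ given $(U,Y^u)$.

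For a deterministic interval $\Delta=(u,v]$ with $v=O(n)$, and a rival at time $u$, put
$$a(\Delta)=\ln\frac{P_M(Y_\Delta|Y^u)}{P(Y_\Delta|U,Y^u)},\qquad s(\Delta)=\ln\frac{P(Y_\Delta|U,Y^u)}{P_{M'}(Y_\Delta|Y^u)}.\tag{14}$$
These are the information gained about $M$ and the evidence gained against $M'$. Both are additive over adjacent intervals, are $O(|\Delta|)$, and vanish if $u\ge T$. Let $R(\Delta)$ be $a(\Delta)/|\Delta|$ truncated to $[0,C]$. It does not depend on the rival.

**Lemma 6.** *Let $|\Delta|=\Theta(n)$, and let $\hat\mu$ be the empirical input distribution on $\Delta$. Up to terms $o_P(n)$,*
$$a(\Delta)=|\Delta|R(\Delta),\qquad s(\Delta)\le|\Delta|J(R(\Delta)),\tag{15}$$
$$a(\Delta)\le|\Delta|I(\hat\mu),\qquad s(\Delta)\le|\Delta|\sum_x\hat\mu(x)\max_{x'}D(W_x\|W_{x'}).\tag{16}$$

Inequality (15) is a sample path counterpart of the divergence bound behind [1, Lemma 5].

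**Lemma 7.** *Let the codes satisfy (5), and let $u\le v=O(n)$.*

*(a) Let $M'$ be a replica at time $u$. Alternatively, let $u=0$, let $U$ be constant, and let $M'$ be any rival. On the event $\{T\le v,\hat M=M\}$,*
$$w(M',M)\le s((u,v])+o_P(n).$$
*For a replica, the cost condition in (5) is needed only on average under $\sigma$.*

*(b) For any rival at time $u$, on the event $\{M'=M\}$,*
$$a((0,u])=-\ln P(M|U)+o_P(n).$$
*In particular, this holds on $\{T\le u,\hat M=M\}$.*

### C. Converse for Triangular Demands

**Lemma 8.** *Let $w$ be triangular and let the codes satisfy (5). For each $n$, let $\sigma$ be uniform on a nonempty subset of $\mathcal M$. Then $\Phi_\sigma(M)\le T+O(b)$ with probability tending to one, where the constant depends only on the channel.*

By Markov's inequality, $P_m(T\le t(m)+b)$ is bounded away from zero uniformly in $m$. So Lemma 8 gives $\Phi_\sigma(m)\le t(m)+O(b)$ for all but a vanishing fraction of the subset. The sequence of subsets was arbitrary. Hence, for large $n$, this holds for at least half the members of every nonempty subset.

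Start with $\mathcal M$, remove those members, and repeat. After $O(n)$ rounds nothing is left. Let $\pi$ be the average of the uniform distributions used. Each of them satisfies $\sigma\le O(n)\pi$, so passing from $\sigma$ to $\pi$ extends a profile to the right by at most $O(\ln n)$. Thus $\Phi_\pi(m)\le t(m)+O(b)$ for all $m$. With Section IV-D, this proves Theorem 2.

### D. Pattern-wise Converse

A matroid of rank zero is almost entropic, so assume $r\ge1$ and $\epsilon<1/\ell$. We omit the rounding of times to integers.

**Lemma 9.** *Suppose that the exponents (11) are achieved on average over a uniform $M$, and put $u=(\ell-r)\nu+b$. For every independent set $A$,*
$$H(M_{\operatorname{cl}A}\mid M_A,Y^u)=o(n).$$

Define $h(S)=H(M_S|Y^u)/\ln q$. This vector is a nonnegative combination of entropy vectors, so it lies in $\overline{\Gamma^*_\ell}$. Applying Lemma 9 to a basis $A$ of $S$ gives $h(S)\le\operatorname{rk}S+o(1)$.

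Next extend $A$ to a basis of the matroid, which adds $r-\operatorname{rk}S$ elements. Lemma 9 and $I(M;Y^u)\le Cu$ give
$$r-\epsilon\ell-o(1)\le h([\ell])\le h(S)+r-\operatorname{rk}S+o(1).$$
Thus $|h(S)-\operatorname{rk}S|\le\epsilon\ell+o(1)$ for all $S$. The cone is closed and $\epsilon$ is arbitrary, so the matroid is almost entropic. With Section IV-E, this proves Theorem 3.

## VI. Conclusions

When costs obey the triangle inequality, it is optimal to describe the message from coarse to fine and to raise an alarm after a wrong tentative decision. Theorem 2 gives the time this takes.

Without the triangle inequality, two more ideas enter. The transmitter may first send a function of all sub-messages that rules out the dangerous confusions. After an error, it may act against one particular decision. Choosing that function is an index coding problem, which is how the entropy region enters a point-to-point problem.

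For channels with $D_0<D$, we have not determined the achievable times for all non-triangular demands. Theorem 1 locates them within a factor $D/D_0$. Corollary 2 shows that no exact characterization can yield a decision procedure. Whether the optimal time can be approximated by an algorithm to any precision is not settled here.

## Appendix

### A. Proof of Lemma 1

By [1, Lemma 2], for every length $v$ and $R\in[0,C]$ there is a code with at least $e^{v(R-\delta_v)}$ messages, where $\delta_v=O(\sqrt{\ln(1+v)/v})$. One message has error probability at most $e^{-v(J(R)-\delta_v)}$, and the others have error probability at most $\delta_v$. Use the special message as the alarm, and treat a decision for it as an erasure.

Take $v=\lceil N(a+n^{2/3},s+n^{2/3})\rceil$ and $R=(a+n^{2/3})/v$. Then $vJ(R)\ge s+n^{2/3}$, $v\to\infty$ and $v\delta_v=o(n^{2/3})$. ∎

### B. Proof of Lemma 2

Let $\mu$ attain $F$. Take constant composition codes whose composition tends to $\mu$, whose rate tends to $C$ and whose maximal error probability vanishes [17]. Erase unless the joint type of the decoded codeword $x(z)$ and the output is within $\delta_n$ of $\mu\times W$. If $\delta_n\to0$ slowly, correct decoding still has probability $1-o(1)$.

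Apply a map $g:\mathcal X\to\mathcal X$ to each letter of $x(z)$. On the decoding region of $z$,
$$W^b(y|g(x(z)))\le W^b(y|x(z))\exp\Big\{-b\sum_x\mu(x)D(W_x\|W_{g(x)})+o(n)\Big\}.$$
Sum over this region. The best $g$ defines $\mathsf a_z$ and gives the exponent $F$. A constant $g\equiv x'$ with $D(\bar\mu^*\|W_{x'})=J(C)$ defines $\mathsf a$ and gives $D_0$.

Every output that is not erased has type close to $\bar\mu^*$. For such outputs, $W^b(y|\mathsf a)\le(\bar\mu^*)^b(y)e^{-bJ(C)+o(n)}$. Summing gives the first bound in (12). ∎

### C. Proof of Lemma 3

For $0\le k\le\kappa$, let $p_k$ be the largest $a$ such that $(a,kb)$ is in the convex hull of $\mathcal P_\pi(m)$. Then $p_k$ is nonincreasing in $k$, $p_0=O(n)$, and $\pi(B(m,kb))\ge e^{-p_k}$. The points $(p_k,kb)$ lie on the boundary of the hull, so monotonicity of the perimeter gives
$$N(p_\kappa,0)+\sum_{k<\kappa}N(p_k-p_{k+1},b)\le\Phi_\pi(m).\tag{17}$$
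Put $l_k=\lceil\log_2((\kappa+1)e^{p_k})\rceil$, and call $(\kappa,l_0,\dots,l_\kappa)$ the *type* of $m$. There are polynomially many types.

Let $\Theta_0$ be the set of messages of one type. For $k\ge1$, let $\Theta_k$ be a maximal subset of $\Theta_{k-1}$ whose balls of radius $kb$ are disjoint. Disjointness gives $|\Theta_k|\le2^{l_k}/(\kappa+1)$. This also holds for $k=0$, where the balls are singletons.

Attach each element of $\Theta_{k-1}$ to an element of $\Theta_k$ such that their balls of radius $kb$ meet. This defines nested partitions of $\Theta_0$, with $|\Theta_k|$ cells at level $k$. Two members of a level $k$ cell are joined by at most $4k$ steps, each with demand at most $kb$ in both directions. Since $k$ is bounded, (7) shows that the demand between them is at most $kb+o(n)$.

Choose a level uniformly, then a cell of that level, then a member of that cell. Call the resulting distribution $\omega$. Every level $k$ cell has $\omega$-probability at least $2^{-l_k}$. As in alphabetic coding [21], lay the messages out in $[0,1)$ as half-open intervals of lengths $\omega(m)$, in an order that makes every cell an interval.

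A dyadic interval of length $2^{-l_k}$ meets at most two level $k$ cells, and they are adjacent. So the level $k$ cell of $m$ is determined by the first $l_k$ binary digits of the left endpoint of $m$, together with the parity of the position of that cell.

Let the header hold the type and these $\kappa+1$ parities. Let $z_\kappa$ be the first $l_\kappa$ digits, and let $z_k$ be digits $l_{k+1}+1,\dots,l_k$. Properties 1 and 3 hold by construction, and (17) gives property 2. ∎

### D. Proof of Lemma 4

We pass from entropies to counting through type classes, as in [16]. Take random variables with $|H(V_A)-\operatorname{rk}A|\le\delta$ for all $A$. Take joint type classes of length $\lfloor\ln q/(1+2\delta)\rfloor$ whose types tend to their distribution. For large $n$, each of the $\ell$ marginal type classes embeds in $\mathbb Z_q$.

Letting $\delta\to0$ slowly, we obtain sets $\mathcal T\subseteq\mathbb Z_q^\ell$ whose projections satisfy $|\mathcal T_A|=q^{\operatorname{rk}A+o(1)}$. For $A\subseteq A'$, every element of $\mathcal T_A$ has exactly $|\mathcal T_{A'}|/|\mathcal T_A|$ extensions in $\mathcal T_{A'}$.

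For each $A$ and each element of $\mathcal T_A$, number its $q^{o(1)}$ extensions in $\mathcal T_{\operatorname{cl}A}$. Every word of $\mathcal T$ thus receives $2^\ell$ numbers. Keep the words with the most frequent list of numbers. They form a set $\mathcal C$ of size $q^{r-o(1)}$, in which words that agree on $A$ agree on $\operatorname{cl}A$.

By random covering [20], $q^{\ell-r+o(1)}$ translates of $\mathcal C$ cover $\mathbb Z_q^\ell$. Give each message the index of one translate containing it. Messages with the same index have a closed agreement set.

Put $h_A=\lceil\log_2(|\mathcal T|/|\mathcal T_A|)\rceil$, and follow the index of each message by $h_\emptyset$ independent fair bits. For each $A$, group the messages by their index, their restriction to $A$, and their first $h_A$ random bits. At most $2^{h_A}$ messages share an index and a restriction. So a given group has at least $n$ members with probability at most $1/n!$. There are $e^{O(n)}$ groups, hence some choice of the bits makes all groups smaller than $n$.

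Prepend a header of $O(\ln n)$ bits giving, for each $A$, the position of the message in its group. Distinct messages that agree on $A$ now differ in the header, the index, or the first $h_A$ random bits. These occupy $C\nu(\ell-\operatorname{rk}A)+o(n)$ nats. If their agreement set is not closed, their indices differ, and the index ends after $C\nu(\ell-r)+o(n)$ nats. ∎

### E. Proof of Lemma 5

We use a standard change of measure; compare [19]. Given an output sequence $y$, consider under $P_m(\cdot|y)$ the log-likelihood ratios of the next $v=O(n)$ outputs against $(\bar\mu^*)^v$ and against $P_{m'}(\cdot|y)$. Their increments are bounded, with conditional means at most $C$ and $D$ respectively. By Chebyshev's inequality, they exceed $vC+n^{2/3}$ and $vD+n^{2/3}$ with probability $O(n^{-1/3})$. So any event $\mathcal A$ determined by these outputs, with $P_m(\mathcal A|y)$ bounded away from zero, satisfies
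$$(\bar\mu^*)^v(\mathcal A)\ge e^{-vC-o(n)},\qquad P_{m'}(\mathcal A|y)\ge e^{-vD-o(n)}.\tag{18}$$

Define $K(m)$ by (13), and put $\mathcal S_m=\{\hat M=m,\ T\le bK(m)\}$. By (5) and Markov's inequality, $P_m(\mathcal S_m)\ge\eta$ for some $\eta>0$ depending on $\epsilon$. Let $\Lambda=e^{o(n)}$ bound the expected costs. For $k\le K(m)$, call $y\in\mathcal Y^{kb}$ *good for $m$* if
$$P_m(\mathcal S_m|y)\ge\eta2^{-k},\qquad \mathbf E_m\big[e^{w(m,\hat M)}\,\big|\,y\big]\le n^k\Lambda.\tag{19}$$
The empty sequence is good. If $y$ is good and $k<K(m)$, the next block preserves the first condition with probability at least $\eta2^{-k-1}$. It violates the second with probability at most $1/n$. By (18), the blocks that give good extensions have $(\bar\mu^*)^b$-probability at least $e^{-bC-o(n)}$.

There are only $e^{O(n)}$ messages. Independent sampling from $(\bar\mu^*)^b$ therefore gives, for each $y$, a list of $e^{bC+o(n)}$ blocks that contains a good extension for every such $m$. Name the entries of all lists by binary strings of one length $bC+o(n)$.

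For each $m$, follow listed good extensions for $K(m)$ steps. Call the resulting sequence $y(m)$, and let $c(m)$ be the concatenation of the names. Then $|c(m)|\le Ct(m)+O(b)$. The sequence $y(m)$ determines whether $\mathcal S_m$ occurs, so by (19) the receiver decides $m$ on it. Hence $c$ is a prefix code.

Fix $m'$ and $k<K(m')$, and let $y$ consist of the first $k$ blocks of $y(m')$. Suppose that $c(m)$ and $c(m')$ share exactly $k$ initial names. Then $y$ is good for $m$, and (18) gives
$$P_{m'}(\hat M=m|y)\ge e^{-Db(K(m)-k)-o(n)}\ge\exp\big\{-D\big(t(m)-|c(m)\wedge c(m')|/C\big)-O(b)\big\}.$$
Multiply by $e^{w(m',m)}$ and sum over these $m$. Since $y$ is good for $m'$, the left side sums to at most $n^k\Lambda$. Summing over the bounded number of values of $k$ gives (6) with $\theta=D$ and slack $O(b)$. ∎

### F. Proof of Lemma 6

Let $X_i$ be the input at time $i$, and let $X'_i$ be the input that $M'$ would produce from the same outputs $Y^{i-1}$. Let $(X,X')$ have the empirical distribution of these pairs on $\Delta$, and let $Y$ be the output of $W$ on $X$. Put
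$$\rho=I(X;Y|X'),\qquad \gamma=\sum_{x'}P_{X'}(x')D(P_{Y|X'=x'}\|W_{x'}).$$
Then $\rho\le I(\hat\mu)$, and $\rho+\gamma$ is the average of $D(W_X\|W_{X'})$. By convexity $(\rho,\gamma)\in\mathcal K$. Since $\rho+\gamma\le D$, also $(0,\rho+\gamma)\in\mathcal K$.

Given $(M,M',Y^u)$, each sum $\sum_i\mathbb 1\{X_i=x,X'_i=x'\}(\mathbb 1\{Y_i=y\}-W_x(y))$ is a martingale with bounded increments. So the empirical distribution of $(X_i,X'_i,Y_i)$ is within $o_P(1)$ of the distribution of $(X,X',Y)$. Consequently,
$$a(\Delta)+s(\Delta)=|\Delta|(\rho+\gamma)+o_P(n),\qquad \ln P_M(Y_\Delta|Y^u)=-|\Delta|H(Y|X)+o_P(n).$$

For a stochastic matrix $V$, the product $\prod_{i\in\Delta}V(y_i|x_i(M',y^{i-1}))$ is a distribution on output blocks. Let $Q$ be the average of these distributions over the polynomially many conditional types $V$. Then $Q$ is determined by $(M',Y^u)$, and $\ln Q(Y_\Delta)\ge-|\Delta|H(Y|X')-o_P(n)$.

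Since $M'$ is a rival, $Q(Y_\Delta)/P(Y_\Delta|U,Y^u)$ has expectation one. So does $e^{-a(\Delta)}$. Markov's inequality gives
$$-o_P(n)\le a(\Delta)\le|\Delta|\rho+o_P(n).$$
This proves (16). It also places $(a(\Delta),s(\Delta))/|\Delta|$ within $o_P(1)$ of the segment from $(0,\rho+\gamma)$ to $(\rho,\gamma)$, which lies in $\mathcal K$. Uniform continuity of $J$ gives (15). ∎

### G. Proof of Lemma 7

Multiplying the underlying measure by $e^{-s((u,v])}$ changes the conditional law of the outputs in $(u,v]$, given $(U,Y^u,M')$, to $P_{M'}(\cdot|Y^u)$. For a replica, the new law of $(M',Y^v)$ is the original law of $(M,Y^v)$. For a rival at time zero with constant $U$, it is the law obtained by sending $M'$. In both cases,
$$\mathbf E\big[\mathbb 1\{T\le v\}\,e^{w(M',\hat M)-s((u,v])}\big]\le e^{o(n)}.$$
Markov's inequality gives (a).

For (b), Bayes' rule gives $a((0,u])=\ln P(M|U,Y^u)-\ln P(M|U)$. By conditional independence, the event $\{M'=M,\ P(M|U,Y^u)\le1/n\}$ has probability at most $1/n$. For the last claim, use a rival that equals $\hat M$ when $T\le u$. ∎

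### H. Proof of Lemma 8

Let $U$ be constant. Since $\Phi_\sigma(M)=O(n)$, we can choose a constant $K$ with $\Phi_\sigma(M)\le Kb$. It suffices to work on the event $\{T\le Kb,\hat M=M\}$. Put $k_T=\lceil T/b\rceil$ and $R_k=R(((k-1)b,kb])$. For $0\le j\le k_T$, let
$$\alpha_j=b\sum_{k\le j}R_k,\qquad \beta_j=b\sum_{j<k\le k_T}J(R_k).$$
The path with vertices $(\alpha_j,\beta_j)$ joins the two axes and has $N$-length at most $k_Tb\le T+b$. We show that it nearly dominates the profile of $M$.

Let $\sigma_j$ be the posterior at time $jb$, and let $s_j$ be the least multiple of $b$ that is at least $\beta_j+b$. The pairs $(j,s_j)$ range over a set of bounded size. Fix $\delta>0$. The statements below hold outside an event of probability $O(\delta)+o(1)$, where the constant may depend on $\epsilon$.

*Step 1: the posterior charges a ball around $M$.* Apply (15) and Lemma 7(a) to a replica at time $jb$. Markov's inequality gives
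$$\sigma_j\{m':w(m',M)\ge s_j\}\le\delta.$$
For fixed $j$ and $s>0$, let $\mathcal G$ be the set of $m$ with both $\sigma_j\{m':w(m',m)\ge s\}\le\delta$ and $\sigma_j(B(m,s))\le\delta$. Every pair $m,m'$ satisfies $w(m',m)\ge s$, or $w(m,m')\ge s$, or $m'\in B(m,s)$. Summing over pairs in $\mathcal G$ gives $\sigma_j(\mathcal G)^2\le3\delta\sigma_j(\mathcal G)$. Hence $P(M\in\mathcal G)\le3\delta$. A union bound over $(j,s)$ yields
$$\sigma_j(B(M,s_j))>\delta\qquad\text{for all }j\le k_T.\tag{20}$$

*Step 2: from the posterior to the prior.* For fixed $j$ and $s$,
$$\sigma_j(B(M,s))=e^{a((0,jb])}\sum_{m\in B(M,s)}\sigma(m)\frac{P_m(Y^{jb})}{P_M(Y^{jb})}.$$
Given $M$, the sum has mean $\sigma(B(M,s))$. Markov's inequality, (15) and (20) give the first bound below, and Lemma 7(b) gives the second:
$$-\ln\sigma(B(M,s_j))\le\alpha_j+b,\qquad -\ln\sigma(M)\le\alpha_{k_T}+b.\tag{21}$$

*Step 3: the height of the profile.* Choose $f(m)$ with $w(f(m),m)=w^*(m)$. Let $M''\sim\sigma$ be independent of everything else, and use $f(M'')$ as a rival at time zero. As in Step 1, $\sigma\{m:w(f(m),M)\ge s_0\}\le\delta$. By (20), some $m\in B(M,s_0)$ has $w(f(m),M)<s_0$. Applying (7) to $f(m),M,m$ gives $w^*(m)\le s_0+o(n)$. Applying it to $f(M),m,M$ then gives
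$$w^*(M)\le s_0+o(n).\tag{22}$$

*Step 4: domination.* Take $(a,s)\in\mathcal P_\sigma(M)$. Let $j$ be the least index with $s_j\le s$, or $j=k_T$ if there is none. By (21), $a\le\alpha_j+b$. We also have $s\le\beta_j+(D+3)b$. This follows from (22) if $j=0$, from $s<s_{j-1}$ if $j\ge1$ is the least index, and from $s<s_{k_T}$ if there is none.

Now (4) gives $\Phi_\sigma(M)\le T+O(b)$. Since $\delta$ is arbitrary, the lemma follows. ∎

### I. Proof of Lemma 9

First let $U$ be constant. By Lemma 7(b) and (15), on $\{T\le v,\hat M=M\}$ we have $Cn\le Cv+o_P(n)$. So $P(T\le(1-\delta)n)\to0$ for each $\delta>0$. Together with $\mathbf E[T]\le n+o(n)$, this gives $T=n+o_P(n)$. The quantities in (14) have bounded increments, so we may use Lemma 7 with terminal time $n$, on an event of probability tending to one.

In particular $a((0,n])=Cn+o_P(n)$. No subinterval can carry information faster than $C$, so each must carry it at rate $C$. By (16), $I(\hat\mu)\to C$ in probability on every subinterval $\Delta$ of length $\Theta(n)$. By compactness and (16), for every $U$ and every rival,
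$$s(\Delta)\le F|\Delta|+o_P(n).\tag{23}$$

Now let $A$ be independent. Put $p=|A|$, $U=M_A$ and $u_p=(\ell-p)\nu$. Every replica agrees with $M$ on $A$.

Suppose $p\ge1$, and take a replica at time $u_p+\delta n$ for a small $\delta>0$. Lemma 7(a) and (23) give $w(M',M)\le F(p\nu-\delta n)+o_P(n)$. By (11), distinct messages that agree on $A$ have demand at least $Fp\nu$. So $M'=M$ with probability tending to one, and Lemma 7(b) gives $a((0,u_p+\delta n])=Cu_p+o_P(n)$. Since $\delta$ is arbitrary,
$$a((0,u_p])=Cu_p+o_P(n).$$
For $p=0$ this was shown above. It follows that $R(\Delta)\to C$ in probability on subintervals of $(0,u_p]$ of length $\Theta(n)$. On these intervals, (15) improves (23) to
$$s(\Delta)\le J(C)|\Delta|+o_P(n).\tag{24}$$

Finally, take a replica at time $u=(\ell-r)\nu+b$. Use (24) before $u_p$ and (23) after it. Lemma 7(a) gives
$$w(M',M)\le Fp\nu+J(C)\big((r-p)\nu-b\big)+o_P(n).\tag{25}$$
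When $p=r$, this follows from (23) alone, because $F\ge J(C)$.

If $M'$ and $M$ disagree somewhere on $\operatorname{cl}A$, their agreement set contains $A$ and is not closed. By (11) and $F\ge J(C)$, their demand is then at least $Fp\nu+J(C)(r-p)\nu$. By (25), this has vanishing probability. The replica is generated from $(M_A,Y^u)$ alone, so Fano's inequality completes the proof. ∎

### J. Proof of Corollary 1

The demand is triangular. For $m\in\mathcal M_j$, we have $w^*(m)=n\max\{\bar E,L_j\}$. The ball $B(m,s)$ is $\{m\}$ for $s\le nL_j$, and contains $\mathcal M_j$ for larger $s$.

For any $\pi$, some $m\in\mathcal M_j$ has $\pi(m)\le e^{-nR_j}$. Its profile contains $(0,w^*(m))$, $(nR_j,nL_j)$ and $(nR_j,0)$. So $\Phi_\pi(m)$ is at least $n$ times the left side of (10).

If $\pi$ gives equal mass to the classes and is uniform within each, this value is attained up to $O(1)$ for all $m\in\mathcal M_j$. Theorem 2 now gives the result. ∎
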